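\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cV}{\mathsf V}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\Hcr}{H_{\mathrm{cr}}}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\UT}{UT}

\begin{document}

\title{Crossed extensions beyond the third cohomology group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For groups, and for Lie or associative algebras over a field, crossed $n$-fold extensions are classified by the $(n+1)$-th cohomology group. We show that in an arbitrary semi-abelian variety they are classified by the Ext groups of the cotangent complex truncated in degree two. Thus the cohomology they define, which is Bourn's, agrees with Barr--Beck cohomology up to $H^3$. We then prove that agreement in all degrees is exceptional. For the variety generated by a finite group, it holds if and only if the Sylow subgroups of that group are abelian. It fails at $H^4$ for every non-abelian nilpotent variety of groups, and for the variety of soluble groups of derived length at most $\ell$, for each $\ell\geq 2$. Over an infinite field, it fails in infinitely many degrees for every proper non-abelian variety of Lie algebras or of associative algebras.
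\end{abstract}

\section{Introduction}\label{sec:intro}

Let $C$ be a group and $B$ a $C$-module. For $n\geq 2$, a \emph{crossed $n$-fold extension} of $C$ by $B$ is an exact sequence
\begin{equation}\label{eq:crossed}
0\longrightarrow B\longrightarrow E_n\longrightarrow\cdots\longrightarrow E_3\longrightarrow E_2\overset{\partial}{\longrightarrow}E_1\longrightarrow C\longrightarrow 0
\end{equation}
obtained by splicing a crossed module $\partial$ with an exact sequence of $C$-modules. By a theorem of Holt \cite{Holt} and Huebschmann \cite{Hueb}, the connected components of the category of these sequences form the group $H^{n+1}(C,B)$. The same is true for associative algebras \cite{BM} and for Lie algebras (see \cite{Das}) over a field.

Such sequences make sense in any semi-abelian variety $\cV$, and their connected components form abelian groups which we denote by $\Hcr^{n+1}(C,B)$. This way of defining cohomology goes back to Gerstenhaber \cite{Gerstenhaber}, and was studied for varieties of groups by Lue \cite{Lue}. Its intrinsic form is Bourn's cohomology, based on internal $n$-groupoids and direction functors \cite{Bourn89,Bourn02,BR,Rodelo}. Cigoli, Mantovani and Metere \cite{CMM} refine the group $\Hcr^3$ to a symmetric $2$-group, by a construction which works in every strongly protomodular semi-abelian category.

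The variety $\cV$ also carries the cohomology groups $H^{n+1}(C,B)$ of Barr and Beck \cite{BarrBeck} and Quillen \cite{Quillen}, which classify the torsors of Duskin and Glenn \cite{Duskin,Glenn}. One would like to know whether the two theories are the same, that is, whether the Holt--Huebschmann theorem is a general fact of categorical algebra. In \cite[Section 3]{Bourn10} the simplicial and the $n$-groupoid constructions are described as equivalent, whereas Rodelo and Van der Linden observe in the introduction of \cite{RVdL} that there is no obvious relation between them in higher degrees.

The two theories turn out to be different. In Theorem~\ref{thm:comparison} we prove that
\[
\Hcr^{n+1}(C,B)\cong\Ext^n(\tau_{\leq 2}L_C,B),\qquad\text{while}\qquad H^{n+1}(C,B)=\Ext^n(L_C,B),
\]
where $L_C$ is the cotangent complex of $C$. So they always have the same third cohomology group, and they agree in all degrees precisely when $L_C$ has no homology above degree two. If this happens for every $C$, we say that $\cV$ has the \emph{Holt--Huebschmann property}, or (HH). Our main results decide this property for the following classes of varieties.
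\begin{itemize}
\item[i.] The variety generated by a finite group has (HH) if and only if all Sylow subgroups of that group are abelian (Theorem~\ref{thm:groups}).
\item[ii.] A variety of groups which is nilpotent, or is defined by an outer commutator law, has (HH) if and only if it is abelian (Theorem~\ref{thm:groups}).
\item[iii.] Over an infinite field, the only non-abelian variety of Lie algebras with (HH) is the variety of all Lie algebras, and likewise for associative algebras. No finite-dimensional algebra with non-zero product generates a variety with (HH) (Corollary~\ref{cor:algebras}).
\end{itemize}
In the first two cases any failure occurs as early as possible, in $H^4$ of a finite $p$-group, and we exhibit the cycles responsible for it. In the third case it occurs in infinitely many degrees. The reason is analytic: otherwise the generating function of the variety would be an injective entire function (Theorem~\ref{thm:entire}).

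The closest earlier results concern the question of whether $H^{*}(C,-)$ is an Ext functor on modules, that is, whether $L_C$ has homology in degree zero only. This was shown to fail for commutative algebras by Barr \cite{Barr68} and for certain varieties of groups by Leedham-Green \cite{LG}. Mill\`es \cite{Milles} gave criteria for it in the case of algebras over an operad. Failure of (HH) is a stronger statement, since it requires homology in degree at least three. For commutative rings, $\tau_{\leq2}L_C$ is the complex of Lichtenbaum and Schlessinger \cite{LS}. The case $n=2$ of Theorem~\ref{thm:comparison} is essentially contained in \cite{Duskin,Glenn}, and the passage to higher $n$ is an argument with satellites, in the spirit of \cite{Gerstenhaber,Rinehart}. The main new work is in Sections~\ref{sec:groups} and~\ref{sec:algebras}.

\bigskip

Modules are written additively and other groups multiplicatively. We put $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$, and iterated commutators are left-normed. The derived subgroup of $G$ is $G'$, and $\gamma_3G=[G',G]$. The homotopy groups of a simplicial group are computed from its Moore complex, which has $\bigcap_{i<n}\ker d_i$ in degree $n$ and differential $d_n$.

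\section{Preliminaries}\label{sec:prelim}

Let $\cV$ be a semi-abelian variety and $C$ an object of $\cV$. The category of \emph{$C$-modules} is $\Mod(C)=\Ab(\cV/C)$, see \cite{Beck}. A module is thus a homomorphism $B\to C$ whose fibres $B_c$ are abelian groups, the operations of $\cV$ being additive. Exactness and filtered colimits in $\Mod(C)$ are computed fibrewise.

For an object $X$ over $C$, the group of \emph{derivations} $\Der(X,B)=\Hom_{\cV/C}(X,B)$ is represented by a $C$-module $\Omega(X)$. If $X$ is free, then $\Der(X,B)$ is a product of fibres of $B$, so that $\Omega(X)$ is projective. These modules generate $\Mod(C)$. It is therefore a Grothendieck category, and has enough projectives and enough injectives.

A \emph{free resolution} of $C$ is an augmented simplicial object $P\to C$ in $\cV$ such that each $P_n$ is free and the fibre over each element of $C$ is a contractible Kan complex. One can be built by attaching cells, starting from any surjection $P_0\to C$ with $P_0$ free. If $\cV$ is locally finite and $P_0$ is finite, all the $P_n$ can be taken finite.

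\begin{Definition}
The \emph{cotangent complex} $L=L_C$ is the chain complex of the simplicial module $\Omega(P)$. For $n\geq1$, the \emph{Barr--Beck cohomology groups} of $C$ are
\[
H^{n+1}(C,B)=H^n\Der(P,B)=\Ext^n(L_C,B).
\]
\end{Definition}

Here $\Ext^n(X,B)$ stands for the group of morphisms $X\to B[n]$ in the derived category of $\Mod(C)$. Up to chain homotopy equivalence, $L_C$ does not depend on $P$ \cite{TV}. For an injective module $I$ one has
\begin{equation}\label{eq:injective}
H^{n+1}(C,I)\cong\Hom(H_nL_C,I).
\end{equation}
In the varieties of all groups, all Lie algebras and all associative algebras over a field, one recovers Eilenberg--Mac Lane, Chevalley--Eilenberg and Hochschild cohomology, with their usual numbering (see \cite{Barr96}). These vanish on injective modules, so in these three varieties $H_nL_C=0$ for all $n\geq1$.

\section{Crossed $n$-fold extensions}\label{sec:crossed}

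Internal crossed modules in $\cV$ are equivalent to internal groupoids \cite{Janelidze}, and we work with the latter. A \emph{crossed extension} of $C$ is then an internal groupoid $G=(G_1\rightrightarrows G_0)$ with a surjective homomorphism $G_0\to C$ whose fibres are the connected components of $G$.

The vertex groups of $G$ are abelian, and identifying them by conjugation yields a $C$-module $B$, the \emph{direction} of $G$ \cite{Bourn02}. It corresponds to the kernel of the crossed module. Each hom-set of $G$ over $c\in C$ is a torsor under $B_c$, the action $B\times_CG_1\to G_1$ is a homomorphism, and
\[
(b+g)\cdot(b'+g')=(b+b')+g\cdot g'
\]
for composable arrows $g$, $g'$. A morphism of crossed extensions is an internal functor $f$ over $C$. It induces the morphism $\beta$ of directions determined by $f(b+g)=\beta(b)+f(g)$.

\begin{Definition}
A crossed $2$-fold extension of $C$ by $B$ is a crossed extension with direction $B$. For $n\geq3$, a \emph{crossed $n$-fold extension} of $C$ by $B$ is a pair $(G,e)$, where $G$ is a crossed extension with some direction $M$, and $e$ is an exact sequence
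\[
0\longrightarrow B\longrightarrow E_n\longrightarrow\cdots\longrightarrow E_3\longrightarrow M\longrightarrow 0
\]
in $\Mod(C)$. A morphism consists of a morphism of crossed extensions and a compatible morphism of sequences, and is required to be the identity on $B$. For $n\geq2$, the connected components of the resulting category form $\Hcr^{n+1}(C,B)$.
\end{Definition}

In a variety of groups, these are the sequences \eqref{eq:crossed} for which $E_2\rtimes E_1$ and the groups $E_i\rtimes C$, $i\geq3$, lie in $\cV$.

\begin{Remark}
The group $\Hcr^{n+1}(C,B)$ is Bourn's $H^n_{\cV/C}(B)$, which is defined by aspherical $(n-1)$-groupoids $X$ in $\cV/C$. This is the usual passage from higher groupoids to crossed complexes \cite{BH,Bourn89}. Namely, for $k\geq 1$ the $k$-cells of $X$ form a crossed extension $X_k\rightrightarrows X_0$, with direction $M_k$, say. For $k\geq2$ the source map $X_k\to X_{k-1}$ is a split epimorphism of crossed extensions which is the identity on objects. Hence $X_k\cong E_{k+1}\times_CX_{k-1}$, where $E_{k+1}$ is the kernel of $M_k\to M_{k-1}$. The target maps provide the differentials, and asphericity becomes exactness. All compositions in $X$ are recovered from that of $X_1$ and the addition of the modules $E_k$.
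\end{Remark}

Fix a free resolution $P$ of $C$, and let $Q$ be the cokernel of $L_3\to L_2$. The cocycles in $\Der(P_2,B)$ are the same as the module morphisms $Q\to B$, and the coboundaries are those which factor through $Q\to L_1$. Moreover,
\[
\tau_{\leq2}L_C=(Q\to L_1\to L_0).
\]
We need the interpretation of $H^3$ in the following form.

\begin{Proposition}\label{prop:three}
One can associate a class $[G]\in H^3(C,B)$ with each crossed extension $G$ of direction $B$, and a crossed extension $G^\theta$ of direction $B$ with each cocycle $\theta\colon Q\to B$, in such a way that:
\begin{itemize}
\item[i.] $\theta$ represents $[G^\theta]$;
\item[ii.] if a morphism $G\to \bar G$ induces $\beta$ on directions, then $[\bar G]=\beta_*[G]$;
\item[iii.] if $\beta\theta$ represents $[\bar G]$, then some morphism $G^\theta\to\bar G$ induces $\beta$.
\end{itemize}
\end{Proposition}

\begin{proof}
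Given $G$, freeness provides a homomorphism $f_0\colon P_0\to G_0$ over $C$, and a homomorphism $f_1\colon P_1\to G_1$ such that $f_1(a)$ is an arrow from $f_0d_1a$ to $f_0d_0a$. The equation
\begin{equation}\label{eq:theta}
f_1(d_0\sigma)\cdot f_1(d_2\sigma)=\theta_f(\sigma)+f_1(d_1\sigma),\qquad\sigma\in P_2,
\end{equation}
defines a derivation $\theta_f$, which is a cocycle by associativity. For fixed $f_0$, the map $f_1$ is determined up to an arbitrary derivation $P_1\to B$, so that $\theta_f$ ranges over exactly one cohomology class. If $f_0'$ is another choice, take a homomorphism $h\colon P_0\to G_1$ with $h(x)\colon f_0x\to f_0'x$. Then $f_1'(a)=h(d_0a)\cdot f_1(a)\cdot h(d_1a)^{-1}$ gives the same cocycle as $f_1$. So the class $[G]$ of $\theta_f$ is well defined, and ii is clear.

Now let $\theta$ be a cocycle. The fibres of $P\to C$ are contractible, so there is a map of sets $\eta\colon P_1\to B$ over $C$ with $\theta=\eta d_0-\eta d_1+\eta d_2$. Let $G^\theta$ be the groupoid in sets with objects $P_0$ and with arrows $(b,x,y)\colon x\to y$, for $b$, $x$, $y$ over the same element of $C$. Composition adds the first components. Consider the surjection
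\[
q\colon B\times_CP_1\to G^\theta_1,\qquad q(b,a)=(b+\eta a,\,d_1a,\,d_0a).
\]
We have $q(b,a)=q(b',a')$ if and only if there exist $\sigma,\sigma'\in P_2$ with
\begin{equation}\label{eq:congruence}
\begin{gathered}
d_0\sigma=a,\quad d_0\sigma'=a',\quad d_1\sigma=d_1\sigma',\quad d_2\sigma=d_2\sigma',\\
b+\theta\sigma=b'+\theta\sigma'.
\end{gathered}
\end{equation}
Indeed, the first line can be satisfied exactly when $a$ and $a'$ are parallel, and it implies $\theta\sigma-\theta\sigma'=\eta a-\eta a'$.

Only homomorphisms occur in \eqref{eq:congruence}, so the kernel relation of $q$ is a congruence, and $G_1^\theta$ becomes an object of $\cV$. Source, target and the action of $B$ are homomorphisms. So are identities and composition, because
\begin{equation}\label{eq:composition}
1_x=q(-\theta s_0s_0x,\,s_0x),\qquad q(b,d_0\sigma)\cdot q(b',d_2\sigma)=q(b+b'+\theta\sigma,\,d_1\sigma),
\end{equation}
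and every composable pair has the form displayed. Hence $G^\theta$ is a crossed extension with direction $B$. The choice $f_0=1$, $f_1=q(0,-)$ proves i.

For iii, choose $f_0$ and $f_1$ for $\bar G$ with $\theta_f=\beta\theta$. By \eqref{eq:theta}, \eqref{eq:congruence} and \eqref{eq:composition}, the assignment $q(b,a)\mapsto\beta(b)+f_1(a)$ is well defined and is an internal functor.
\end{proof}

\begin{Theorem}\label{thm:comparison}
In every semi-abelian variety there are isomorphisms
\[
\Hcr^{n+1}(C,B)\cong\Ext^n(\tau_{\leq2}L_C,B),\qquad n\geq2,
\]
natural in $B$. Let $\chi^{n+1}\colon\Hcr^{n+1}(C,B)\to H^{n+1}(C,B)$ be induced by $L_C\to\tau_{\leq2}L_C$.
\begin{itemize}
\item[i.] The map $\chi^3$ is an isomorphism, and there is an exact sequence
\begin{multline*}
0\to\Hcr^4(C,B)\overset{\chi^4}{\longrightarrow}H^4(C,B)\longrightarrow\Hom(H_3L_C,B)\\
\longrightarrow\Hcr^5(C,B)\overset{\chi^5}{\longrightarrow}H^5(C,B).
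\end{multline*}
\item[ii.] If $H_iL_C=0$ for $3\leq i\leq n$, then $\chi^{n+1}$ is an isomorphism for all $B$.
\item[iii.] If $n\geq3$ and $H_nL_C\neq0$, then there is a module $I$ with $\Hcr^{n+1}(C,I)=0$ and $H^{n+1}(C,I)\neq0$.
\end{itemize}
\end{Theorem}

\begin{proof}
Let $n=2$. By Proposition~\ref{prop:three}, the assignment $G\mapsto[G]$ is constant on components and surjective, and two crossed extensions with the same class receive morphisms from the same $G^\theta$. So $\Hcr^3(C,B)\cong H^3(C,B)=\Ext^2(\tau_{\leq2}L_C,B)$.

Let $n\geq3$. Splicing a projective resolution of $Q$ onto $L_1\to L_0$ shows that $\Ext^n(\tau_{\leq2}L_C,B)\cong\Ext^{n-2}(Q,B)$. Send $(G,e)$ to the Yoneda class $\theta^*[e]$, where $\theta\colon Q\to M$ represents $[G]$. Two choices of $\theta$ differ by a map which factors through the projective module $L_1$, so they give the same class. By Proposition~\ref{prop:three}.ii, this class is constant on components.

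Conversely, let $G^1$ be the crossed extension associated with the identity of $Q$, and send an $(n-2)$-fold extension $e'$ of $Q$ by $B$ to $(G^1,e')$. This respects Yoneda equivalence and is a section of the previous map. It reaches every component, because Proposition~\ref{prop:three}.iii yields a morphism $(G^1,\theta^*e)\to(G,e)$. We thus have bijections, which are natural in $B$ and hence preserve Baer sums.

Statements i and ii follow from the long exact sequence of the triangle $\tau_{\geq3}L_C\to L_C\to\tau_{\leq2}L_C$. For iii, embed $H_nL_C$ in an injective module $I$. Then $\Ext^{n-2}(Q,I)=0$, while $H^{n+1}(C,I)\neq0$ by \eqref{eq:injective}.
\end{proof}

\begin{Definition}
The variety $\cV$ has the \emph{Holt--Huebschmann property} (HH) if $\chi^{n+1}$ is an isomorphism for all $C$, $B$ and $n\geq2$. Equivalently, $H_nL_C=0$ for all $C$ and all $n\geq3$.
\end{Definition}

By part iii of the theorem, when (HH) fails the two theories are not isomorphic by any other map either.

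\begin{Remark}
The map $\chi^5$ need not be injective. Let $\cV$ be the variety of non-unital commutative associative algebras over a field $k$ of characteristic zero, and let $C=k^3$ with zero product. Here $L_C$ is computed by the Harrison complex (see \cite{Quillen,Milles}). Its term of degree $n$ is $(k\oplus C)\otimes\mathfrak l_{n+1}^*$, where $\mathfrak l$ is the free graded Lie algebra on $C^*$ placed in degree one. The differential is given by the injective maps $\mathfrak l_{n+1}^*\to C\otimes\mathfrak l_n^*$ dual to the bracket. The cycles of degree three therefore form $C\otimes\mathfrak l_4^*$, and $H_3L_C$ is a trivial module of dimension $3\dim\mathfrak l_4-\dim\mathfrak l_5=54-48=6$. Cochains with values in the trivial module $k$ vanish on these cycles. So, for $B=k$, the kernel of $\chi^5$ has dimension~$6$.
\end{Remark}

\section{Varieties of groups}\label{sec:groups}

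In this section $\cV$ is a variety of groups. The $C$-modules are then the $\Z C$-modules $B$ such that $B\rtimes C$ lies in $\cV$. Given a free resolution $P\to C$ in $\cV$, we write $K$ for its kernel, which is a contractible simplicial group.

\begin{Lemma}\label{lemma:derived}
For $n\geq2$ one has $H_nL_C\cong\pi_n(K/K')\cong\pi_{n-1}(K')$.
\end{Lemma}

\begin{proof}
The group $(K_n/K_n')\rtimes C$ is a quotient of $P_n\times_CP_n$, so $K_n/K_n'$ belongs to $\Mod(C)$. The universal derivations restrict to a map of simplicial modules $K/K'\to\Omega(P)$.

Let $N_n$ be the kernel of the iterated face $d_0^n\colon K_n/K_n'\to K_0/K_0'$. The degeneracies give a splitting $P_n/K_n'=N_n\rtimes(P_0/K_0')$. Since derivations vanish on $K_n'$, we get
\[
\Der(P_n,B)=\Hom(N_n,B)\oplus\Der(P_0,B),
\]
that is, $\Omega(P_n)=N_n\oplus\Omega(P_0)$. Hence $K/K'\to\Omega(P)$ becomes an isomorphism after dividing by the constant subobjects $K_0/K_0'$ and $\Omega(P_0)$. This proves the first isomorphism. The second holds because $K$ is contractible.
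\end{proof}

We begin with a sufficient condition.

\begin{Proposition}\label{prop:positive}
If $Z(G)\cap G'=1$ for every $G$ in $\cV$, then $\cV$ has \emph{(HH)}.
\end{Proposition}

\begin{proof}
Let $R$ be a normal subgroup of a group $G$ in $\cV$. The hypothesis, applied to $G/[R,G]$, gives $R\cap G'=[R,G]$.

Let $n\geq1$, and let $R\subseteq K_n$ be the group of Moore cycles of $K$. The cycles of $K'$ in degree $n$ form the group $R\cap K_n'=[R,K_n]$. Let $N\subseteq K_{n+1}$ be the next term of the Moore complex of $K$. The face $d_{n+1}$ maps $K_{n+1}$ onto $K_n$, and it maps $N$ onto $R$ since $K$ is contractible. So it maps $[N,K_{n+1}]\subseteq N\cap K_{n+1}'$ onto $[R,K_n]$. Therefore $\pi_n(K')=0$, and Lemma~\ref{lemma:derived} applies.
\end{proof}

For the negative results we construct non-zero elements of $\pi_2(K')$. They will be detected in $\pi_2(P')$, with the help of the following simplicial map.

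Let $p$ be a prime, and let $A$ be the simplicial vector space with
\[
A_n=\Fp^{\,n+1}/\Fp(1,\dots,1),
\]
whose faces and degeneracies delete and repeat coordinates. Then $A_0=0$, and $A_1=\pi_1(A)$ has dimension one. If $t$ spans $A_1$, the $n$ iterated degeneracies of $t$ form a basis of $A_n$.

Suppose that $E\to C$ is a central extension in $\cV$ with kernel $\Fp$, and that $\varphi\colon P_0\to E$ lifts the augmentation. The $n+1$ vertices of an element $g\in P_n$ are sent by $\varphi$ to elements $ez_0,\dots,ez_n$ of a single coset of $\Fp$. Let $a(g)\in A_n$ be the class of $(z_0,\dots,z_n)$. As $\Fp$ is central, this defines a homomorphism of simplicial groups
\begin{equation}\label{eq:a}
a\colon P\to A.
\end{equation}
For $u\in P_1$ we have $a(u)=0$ if and only if $\varphi(d_0u)=\varphi(d_1u)$.

\begin{Proposition}\label{prop:central}
Suppose that $\cV$ contains a non-abelian finite $p$-group. Let $w$ be a word which does not vanish on all finite $p$-groups in $\cV$, and let $y$ be a new variable. Assume that either
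\begin{itemize}
\item[a.] $[w,y]=1$ is a law of $\cV$, or
\item[b.] $\cV$ is locally finite and $[w,y]=1$ holds in all its finite $p$-groups.
\end{itemize}
Then $H_3L_C\neq0$ for some finite $p$-group $C$ in $\cV$.
\end{Proposition}

\begin{proof}
Let $E$ be a finite $p$-group in $\cV$ of least order whose verbal subgroup $w(E)$ is non-trivial. Then $w(E)$ lies in every non-trivial normal subgroup of $E$. So it is central of order $p$, generated by a value $z$ of $w$. Put $C=E/w(E)$. Choose a surjection $\varphi\colon P_0\to E$ from a finitely generated free group of $\cV$, and extend $P_0\to C$ to a free resolution, with finite terms in case b.

We first construct a cycle. In case a, put $S_0=P_0$ and $S_1=P_1$. In case b, let $S_0$ be a Sylow $p$-subgroup of $P_0$, and let $S_1$ be a Sylow $p$-subgroup of $d_0^{-1}S_0\cap d_1^{-1}S_0$ containing $s_0S_0$. In both cases the maps
\[
\varphi\colon S_0\to E\qquad\text{and}\qquad(d_0,d_1)\colon S_1\to S_0\times_CS_0
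\]
are surjective, and $S_1$ satisfies $[w,y]=1$. Choose a value $r$ of $w$ in $S_0$ with $\varphi(r)=z$, and $u\in S_1$ with $d_0u=1$ and $d_1u=r$. Then $u\in K_1$. Moreover $u$ commutes with $s_0r$, which is a value of $w$ in $S_1$. Following the usual simplicial formula for the Hopf map, put
\[
\omega=[s_0u,s_1u]\in K_2'.
\]
Its faces are $[u,1]$, $[u,u]$ and $[s_0r,u]$, which are all trivial. So $\omega$ is a cycle.

Next we claim that $[g,h]\mapsto a(g)\wedge a(h)$ defines a simplicial homomorphism $\lambda\colon P'\to\Lambda^2A$. Write $P_n=F/V$, with $F$ absolutely free on generators $x_i$ and $V$ the group of laws of $\cV$ in these generators. The formula defines a homomorphism on $F'$, since $F'/\gamma_3F\cong\Lambda^2(F/F')$. We must check that it kills every $v\in V\cap F'$. Write $v\equiv\prod_{i<j}[x_i,x_j]^{m_{ij}}$ modulo $\gamma_3F$. Setting all variables but two equal to $1$, we see that $m_{ij}$ annihilates $G'/\gamma_3G$ for every $G$ in $\cV$. If $G$ is a non-abelian finite $p$-group, this quotient is a non-trivial $p$-group. Hence $p$ divides each $m_{ij}$, which proves the claim.

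Since $\varphi(r)\neq1$, the element $t=a(u)$ spans $A_1$. So $\lambda(\omega)=s_0t\wedge s_1t$ spans the one-dimensional space $\Lambda^2A_2$. Any two of the three degeneracies of $t$ in $A_3$ lie in a common subspace $s_iA_2$, so $\Lambda^2A_3$ is spanned by degenerate elements. The Moore complex of $\Lambda^2A$ thus vanishes in degree three, and $\lambda(\omega)$ is not a boundary. Therefore $\omega$ is non-zero in $\pi_2(K')\cong H_3L_C$.
\end{proof}

Recall that \emph{outer commutator words} are built from variables by forming commutators of words in disjoint sets of variables. The number of variables is the \emph{weight}. We denote by $\UT_d(\Fp)$ the group of upper unitriangular $d\times d$ matrices.

\begin{Proposition}\label{prop:outer}
Suppose that $\cV$ satisfies an outer commutator law $w=1$ of weight $d\geq3$ and contains $\UT_d(\Fp)$ for some prime $p$. Then $H_3L_C\neq0$ for some group $C$ of prime power order in $\cV$.
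\end{Proposition}

\begin{proof}
Suppose first that $\cV$ is nilpotent, of class $c$. Then $c\geq2$. Finitely generated nilpotent groups are residually finite, so some group of prime power order in $\cV$ has class $c$. Proposition~\ref{prop:central}.a now applies to the word $[x_1,\dots,x_c]$.

Suppose from now on that $\cV$ is not nilpotent. The word $w$ contains a commutator of two variables, so its verbal subgroups have the form
\[
w(G)=[G',w_1(G),\dots,w_m(G)]
\]
for outer commutator words $w_i$ of total weight $d-2$. Some $w_i$ has weight at least two, as otherwise $\cV$ would be nilpotent.

Let $C$ be the elementary abelian $p$-group with basis $x,y,z,t_1,\dots,t_{d-2}$, and take a free resolution with $P_0$ free on these letters. We identify elements of $P_0$ with their degeneracies. Let $g_i\in P_0$ be obtained by writing the words $w_i$ in pairwise disjoint sets of the letters $t_j$. At least one $g_i$ lies in $P_0'\subseteq K_0$.

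\emph{The cycle.} Choose $u_{xy},u_{zx},u_{yz}\in P_1$ which are killed by $d_0$ and are sent by $d_1$ to $[x,y]$, $[z,x]$, $[y,z]$ respectively. Put
\[
j=[u_{xy},z^x]\,[u_{zx},y^z]\,[u_{yz},x^y]\in P_1'.
\]
Then $d_0j=1$, and $d_1j=1$ by the Hall--Witt identity. So there is $e\in K_2$ with $d_0e=d_1e=1$ and $d_2e=j$. Put
\[
\omega=[e,g_1,\dots,g_m].
\]
This element lies in $K_2'$, because $e$ and one of the $g_i$ lie in the normal subgroup $K_2$. Clearly $d_0\omega=d_1\omega=1$, and $d_2\omega=[j,g_1,\dots,g_m]$ lies in $w(P_1)=1$. So $\omega$ is a cycle of $K'$.

\emph{An invariant of cycles.} Write $P_n=F/V$ as in the previous proof, and put $P_n^\sharp=F'/[V,F]$. This is a Baer invariant (see \cite{LGM}): a homomorphism $P_n\to P_k$ lifts to the absolutely free groups, and the induced map $P_n^\sharp\to P_k^\sharp$ is independent of the lift. We obtain a central extension of simplicial groups
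\begin{equation}\label{eq:sharp}
1\to M\to P^\sharp\to P'\to1,\qquad M_n=(V\cap F')/[V,F].
\end{equation}
An iterated commutator in $P_n$ has a canonical lift to $P_n^\sharp$, obtained by lifting its entries to $F$ in any way. These lifts commute with the face maps.

Let $J$ be the augmentation ideal of $\Fp F$. We claim that $v-1\in J^d$ for all $v\in V$. The algebra $\Fp F/J^d$ is the truncated free algebra on the elements $X_i=x_i-1$. For $1\leq k<d$, the coefficient of $X_{i_1}\cdots X_{i_k}$ in $v$ is the $(1,k+1)$ entry of the image of $v$ under the homomorphism
\[
F\to\UT_d(\Fp),\qquad x_i\mapsto1+\sum_{l\,:\,i_l=i}\mathrm{e}_{l,l+1},
\]
where the $\mathrm{e}_{l,l+1}$ are matrix units. This entry is zero, since $v$ is a law of $\UT_d(\Fp)$.

Put $W=P/P'P^p$, so that $J/J^2=W_n$. By the claim, $v\mapsto v-1$ is a homomorphism $V\to J^d/J^{d+1}=W_n^{\otimes d}$. It kills $[V,F]$ and is natural, so it gives a simplicial homomorphism $\mu\colon M\to W^{\otimes d}$.

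Let $E=\UT_3(\Fp)\times(\Z/p)^{d-1}$, which lies in $\cV$. Let $\varphi\colon P_0\to E$ send $x,y$ to the standard generators of the first factor, and the remaining letters to a basis of the second. This makes $E$ a central extension of $C$ by $\Fp$. The map $a$ of \eqref{eq:a} and the augmentation $\varepsilon$ both factor through $W$. Starting with the connecting homomorphism of \eqref{eq:sharp}, we get
\begin{equation}\label{eq:detect}
\pi_2(P')\longrightarrow\pi_1(M)\overset{\mu}{\longrightarrow}\pi_1(W^{\otimes d})\xrightarrow{\,a\otimes\varepsilon\otimes\cdots\otimes\varepsilon\,}A_1\otimes C^{\otimes(d-1)}.
\end{equation}

\emph{Its value on $\omega$.} The canonical lift of $\omega$ is killed by $d_0$ and $d_1$. Hence the image of $\omega$ in $\pi_1(M)$ is represented by the canonical lift of $[j,g_1,\dots,g_m]$. Under $\mu$ this becomes the element
\[
\bigl[\,[u_{xy},z]+[u_{zx},y]+[u_{yz},x],\ \bar g_1,\dots,\bar g_m\bigr]
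\]
of the tensor algebra on $W_1$. Here the brackets are ring commutators, and $\bar g_i$ is the multilinear Lie monomial with the same bracketing as $g_i$.

The map $a$ kills all the letters in this expression except $u_{xy}$, and $a(u_{xy})\neq0$. So only the monomials beginning with $u_{xy}$ contribute, and \eqref{eq:detect} sends $\omega$ to
\[
a(u_{xy})\otimes z\,\bar g_1\cdots\bar g_m\neq0.
\]
Therefore $\omega$ is non-zero in $\pi_2(K')\cong H_3L_C$.
\end{proof}

\begin{Theorem}\label{thm:groups}
Let $\cV$ be a variety of groups.
\begin{itemize}
\item[i.] Suppose that $\cV$ is locally finite and that, for each prime $p$, its finite $p$-groups have bounded class. Then $\cV$ has \emph{(HH)} if and only if all its nilpotent groups are abelian. In particular, the variety generated by a finite group $G$ has \emph{(HH)} if and only if the Sylow subgroups of $G$ are abelian.
\item[ii.] Suppose that $\cV$ is nilpotent, or is defined by one outer commutator law. Then $\cV$ has \emph{(HH)} if and only if it is abelian.
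\end{itemize}
In each of these cases where \emph{(HH)} fails, there are a group $C$ of prime power order and a module $I$ such that $\Hcr^4(C,I)=0$ and $H^4(C,I)\neq0$.
\end{Theorem}

\begin{proof}
i. Suppose that the nilpotent groups in $\cV$ are abelian, and let $G$ be in $\cV$. Each element of $Z(G)\cap G'$ lies in $Z(H)\cap H'$ for some finite subgroup $H$. The Sylow subgroups of $H$ are abelian, and this implies $Z(H)\cap H'=1$ by a classical transfer argument \cite{Taunt}. So Proposition~\ref{prop:positive} applies.

Otherwise, for some prime $p$ the largest class $c$ of a finite $p$-group in $\cV$ is at least two. Then Proposition~\ref{prop:central}.b applies to $w=[x_1,\dots,x_c]$.

The variety generated by a finite group $G$ is locally finite, and its finite members are quotients of subgroups of finite powers of $G$. Hence its finite $p$-groups lie in the variety generated by a Sylow $p$-subgroup of $G$. This gives the second assertion.

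ii. Abelian varieties have (HH) by Proposition~\ref{prop:positive}. The first paragraph of the proof of Proposition~\ref{prop:outer} applies to every non-abelian nilpotent variety. A non-abelian variety defined by an outer commutator law of weight $d$ has $d\geq3$ and contains all nilpotent groups of class less than $d$, so Proposition~\ref{prop:outer} applies to it.

The last statement follows from Theorem~\ref{thm:comparison}.iii.
\end{proof}

For instance, the varieties generated by the symmetric group of degree $3$ and by the alternating group of degree $5$ have (HH), while the one generated by the symmetric group of degree $4$ does not. Part ii covers the metabelian groups, the soluble groups of derived length at most $\ell$ for each $\ell\geq2$, and all non-abelian polynilpotent varieties. For nilpotent groups of class at most two, one may take for $C$ the Klein four-group.

\begin{Remark}
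The failure is also visible with trivial cyclic coefficients. In both constructions $\omega$ is detected by a homomorphism from $\pi_2(P')\cong\pi_3(P/P')$ to $\Fp$, and $\Der(P,B)=\Hom(P/P',B)$ for a trivial module $B$. If $\cV$ contains $\Z$, then $P/P'$ is degreewise free abelian, and we take $B=\Z/p$. If $\cV$ has finite exponent $s$, we take $B=\Z/s$, which is self-injective and contains $\Fp$. In both cases the detecting homomorphism is induced by a class in $H^4(C,B)$. By Theorem~\ref{thm:comparison}.i, no crossed $3$-fold extension in $\cV$ represents this class.
\end{Remark}

\section{Varieties of algebras}\label{sec:algebras}

Let $k$ be an infinite field and $\cV$ a variety of non-unital, not necessarily associative, $k$-algebras. We call $\cV$ \emph{abelian} if all its products vanish. Let $c_n$ be the dimension of the space of elements multilinear in $x_1,\dots,x_n$ in the free algebra of $\cV$ on these generators. The \emph{complexity function} of $\cV$ is the series
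\[
f(t)=\sum_{n\geq1}c_n\frac{t^n}{n!}.
\]
If $\cV$ is not abelian, then $c_1=1$ and $c_2\neq0$. The proof below uses the idea, familiar from \cite{GK}, that the Euler characteristic of a bar construction inverts a generating series.

\begin{Theorem}\label{thm:entire}
Suppose that $\cV$ is not abelian and that its complexity function is entire. Then for infinitely many $n$ there is a finite-dimensional algebra $C$ with zero product such that $H_nL_C\neq0$. In particular, $\Hcr^{n+1}$ and $H^{n+1}$ differ for infinitely many $n$.
\end{Theorem}

\begin{proof}
Let $F(W)$ be the free algebra of $\cV$ on a vector space $W$. For an algebra $C$, the comonadic resolution $P_q=F^{q+1}(C)$ has a linear contraction, so it is a free resolution. Let $U(C)$ be the free $C$-module on one generator $y$. It is the part of degree one in $y$ of the coproduct of $C$ and $F(ky)$, hence a quotient of the corresponding part of $F(C\oplus ky)$. A derivation on $F(W)$ is the same as a linear map on $W$, so that
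\[
L_q=U(C)\otimes F^q(C).
\]

Let $C_m=k^m$ with zero product, graded by $\mathbb N^m$ in the standard way. Since $k$ is infinite, the identities of $\cV$ are multihomogeneous. Hence the grading extends to $U(C_m)$, to $F^q(C_m)$, and to the simplicial module $L$ and its homology. For each of these functors $X$, put
\[
\langle X\rangle=\sum_{m\geq0}\dim X(C_m)_{(1,\dots,1)}\,\frac{t^m}{m!}.
\]
If $S\subseteq\{1,\dots,m\}$, the component of $X(C_m)$ indexed by the characteristic function of $S$ is isomorphic to $X(C_{|S|})_{(1,\dots,1)}$, by the retraction of $C_m$ onto the coordinates in $S$. It follows that $\langle X\otimes Y\rangle=\langle X\rangle\langle Y\rangle$.

If $X$ has no component of degree zero, we also have $\langle F\circ X\rangle=f\circ\langle X\rangle$. Indeed, decompose $F(X(C_m))$ into its multihomogeneous components with respect to a homogeneous basis of $X(C_m)$. The components of degree $(1,\dots,1)$ are those multilinear in basis vectors whose supports partition $\{1,\dots,m\}$, and such a component has dimension $c_l$ when there are $l$ blocks.

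Put $u=\langle U\rangle$. Its coefficients are bounded by those of the derivative of $f$, so $u$ is entire, and $u(0)=1$. We have $\langle L_q\rangle=u\cdot f^{\circ q}$, where $f^{\circ q}$ is the $q$-th iterate of $f$. This function is entire, and its coefficients bound those of $\langle H_qL\rangle$. So each $\langle H_qL\rangle$ is entire.

Let $N$ be the normalized complex of $L$. By the Dold--Kan decomposition, $L_q$ is the direct sum over $i$ of $\binom qi$ copies of $N_i$. Hence
\[
\langle N_q\rangle=u\cdot g_q,\qquad\text{where}\quad g_q=\sum_{i=0}^q(-1)^{q-i}\binom qi f^{\circ i}.
\]
We have $g_0=t$ and $g_{q+1}=g_q\circ f-g_q$. As $f\equiv t$ modulo $t^2$, the series $g_q$ is divisible by $t^{q+1}$. So $g=\sum_q(-1)^qg_q$ is a well-defined formal series, and
\[
g\circ f=\sum_q(-1)^q(g_q+g_{q+1})=t.
\]
For the same reason, the part of $N$ of degree $(1,\dots,1)$ is finite-dimensional for each $m$. Taking its Euler characteristic gives
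\[
\sum_q(-1)^q\langle H_qL\rangle=u\cdot g.
\]

Suppose that only finitely many terms on the left are non-zero. Then $h=u\cdot g$ is entire. Composing with $f$, we find
\[
h(f(t))=t\cdot u(f(t)),
\]
an identity of formal series and therefore of entire functions. It shows that a complex number $\zeta$ with $u(\zeta)\neq0$ has at most one preimage under $f$, namely $h(\zeta)/u(\zeta)$. Such numbers are dense and $f$ is an open map, so $f$ is injective. An injective entire function is a polynomial of degree one, and this contradicts $c_2\neq0$.

The last statement follows from Theorem~\ref{thm:comparison}.iii.
\end{proof}

\begin{Corollary}\label{cor:algebras}
Let $\cV$ be a non-abelian variety of algebras over an infinite field.
\begin{itemize}
\item[i.] If $\cV$ consists of Lie algebras, it has \emph{(HH)} if and only if it is the variety of all Lie algebras.
\item[ii.] If $\cV$ consists of associative algebras, it has \emph{(HH)} if and only if it is the variety of all associative algebras.
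\item[iii.] If $\cV$ is nilpotent, or is generated by a finite-dimensional algebra, it does not have \emph{(HH)}.
\end{itemize}
In each negative case, the two cohomology theories differ in infinitely many degrees.
\end{Corollary}

\begin{proof}
The varieties of all Lie algebras and of all associative algebras have (HH), by the end of Section~\ref{sec:prelim} and Theorem~\ref{thm:comparison}.ii. In the remaining cases it suffices to check that the complexity function is entire.

For a variety of Lie algebras with a non-trivial identity, Grishkov's theorem states that, for every $r>1$, one has $c_n\leq n!/r^n$ for all large $n$ (\cite{Grishkov}; see also \cite{Razmyslov} and \cite[Theorems 10 and 11]{Petrogradsky}). For a variety of associative algebras with a non-trivial identity, Regev's theorem \cite{Regev} gives $c_n\leq r^n$ for some $r$. For a nilpotent variety, $f$ is a polynomial. Finally, if $\cV$ is generated by an algebra $D$ of dimension $r$, its multilinear elements of degree $n$ embed in $\Hom_k(D^{\otimes n},D)$, so that $c_n\leq r^{n+1}$.
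\end{proof}

\begin{Remark}
Two questions are left open by these arguments. The first is whether a proper variety of groups containing a non-abelian nilpotent group can ever have (HH). Section~\ref{sec:groups} does not cover every soluble variety, nor the Burnside varieties of large prime exponent. The second is whether the failure in Theorem~\ref{thm:entire} always begins at $H^4$.
\end{Remark}

\end{document}
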